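\documentclass[a4paper, 10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand\To{\longrightarrow}
\newcommand\isoto{\stackrel{\sim}{\To}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Fuk{Fuk}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator*\colim{colim}
\DeclareMathOperator*\holim{holim}
\newcommand{\pgap}{\vspace{5pt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
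\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{A Torelli theorem for categories glued from pairs-of-pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segal attached a category to a decorated trivalent graph by gluing together categories of matrix factorizations. He proved that it depends only on certain numerical invariants, and predicted that it is the graded Fukaya category of a punctured surface. We prove this prediction. We then classify the categories completely, allowing any ground field, gradings by $\Z$ or by any cyclic group of even order, gluing parameters, and graphs without external edges. Two of them are equivalent if and only if the corresponding surfaces, with their line fields and B-fields, are diffeomorphic.

The main tool is a description of the category in terms of the circle at infinity, which involves no decomposition of the surface.
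\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A surface of negative Euler characteristic can be cut into pairs-of-pants, and the mirror to a pair-of-pants is the category of matrix factorizations of $xyz$. So one can try to build a mirror to the whole surface by gluing copies of this category along a trivalent graph $\Gamma$. In \cite{Seg} Segal worked out how $\Gamma$ must be decorated for this gluing to produce a $\Z$-graded category $\cC_\Gamma$. The decoration encodes a line field on the surface. His main theorem says that $\cC_\Gamma$ depends only on the genus, the degrees of the external edges, and a little extra data: a greatest common divisor in genus one, and a parity and an Arf invariant in higher genus.

This leaves three questions. Is $\cC_\Gamma$ really the Fukaya category, as Segal expects? Are the invariants complete? And what happens for closed surfaces? A closed surface of genus $g\geq 2$ has no line fields, but it has line fields modulo $N$ whenever $N$ divides $4g-4$, and its category acquires a continuous parameter. In this paper we answer all three questions.

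\subsection{Earlier work}

For the canonical $\Z_2$-grading, the gluing of Fukaya categories along pairs-of-pants is due to Lee \cite{Lee} and Pascaleff--Sibilla \cite{PS1}. The latter authors went on to treat closed surfaces, with weights on the edges recording the area \cite{PS2}. A recent approach to open surfaces through Zariski descent is in \cite{Pas}.

Line fields on a surface with boundary were classified by Lekili and Polishchuk \cite{LP}, and their invariants are the ones Segal uses. Opper \cite{Opp} has proved that, in characteristic other than two, the $\Z$-graded wrapped Fukaya category determines the surface and its line field. For closed surfaces with the canonical $\Z_2$-grading, over the complex Novikov field, Auroux and Smith \cite{AS} recover the non-separating curves from the category, and Wu and Zhang \cite{WZ} use this to compute the derived Picard group.

\subsection{Our results}

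Fix a field $k$ and an even integer $N\geq 0$. Everything will be graded by $\Z_N=\Z/N$, so $N=0$ is the $\Z$-graded case. Categories are $\Z_N$-graded dg-categories over $k$, up to Morita equivalence.

A \emph{twisted surface} is a compact connected oriented surface $\Sigma$ with $\chi(\Sigma)<0$, together with a line field $\eta$ modulo $N$ and a class $\omega\in H^2(\Sigma,k^*)$, the \emph{B-field}. So $\omega$ is an element of $k^*$ if $\Sigma$ is closed and is trivial otherwise. Our decorated graphs are connected, need not have external edges, and carry a gluing parameter $\lambda_e\in k^*$ on each internal edge. The setting of \cite{Seg} is $k=\C$, $N=0$ and $\lambda_e=1$. Precise definitions are in Section \ref{sec.background}.

\begin{thm}\label{thm.A}
There is a category $\cF(\Sigma,\eta,\omega)$, depending only on the isomorphism class of the twisted surface, with the following properties.
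\begin{enumerate}
\item If $\partial\Sigma\neq\emptyset$ it is the wrapped Fukaya category $\Fuk_\eta(\Sigma)$.
\item For every decorated graph $\Gamma$ we have
$$\cC_\Gamma\cong\cF(\Sigma,\eta,\omega)$$
where $\Sigma$ is the surface encoded by $\Gamma$ and $\eta$ has the winding numbers recorded by the decoration. If $\Gamma$ has no external edges then $\omega=\pm\prod_e\lambda_e$, with a sign that is independent of the $\lambda_e$.
\item Every twisted surface arises in this way from each of its pair-of-pants decompositions.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.B}
The categories $\cF(\Sigma,\eta,\omega)$ and $\cF(\Sigma',\eta',\omega')$ are equivalent if and only if there is an orientation-preserving diffeomorphism $\Sigma\to\Sigma'$ taking $\eta$ to $\eta'$ and $\omega$ to $\omega'$.
\end{thm}

In numerical terms this says the following.

\begin{cor}\label{cor.C}\hspace{1pt}
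\begin{enumerate}
\item Let $N=0$. Then $\cC_\Gamma\cong\cC_{\Gamma'}$ if and only if the graphs have the same genus, the same multiset of degrees on their external edges, and the same invariant $\widetilde A$ (in genus one) or class I--IV (in higher genus) of \cite[Sec.~5]{Seg}.
\item Let $g\geq 2$ and let $N$ divide $4g-4$. The categories coming from graphs of genus $g$ without external edges are classified by three copies of $k^*$ if $4$ divides $N$, and by two copies of $k^*$ otherwise.
\end{enumerate}
\end{cor}

The `if' half of (1) over $\C$ is Segal's theorem. When $N=0$ and $\operatorname{char}k\neq2$ one could also deduce Theorem \ref{thm.B} from Theorem \ref{thm.A} and \cite{Opp}. Our proof is independent of both papers' theorems, and treats all the gradings together.

\subsection{The circle at infinity}

The Fukaya category of a punctured surface is a \emph{colimit} over a decomposition into polygons \cite{DK, HKK}, whereas $\cC_\Gamma$ is a \emph{limit}. Segal points to this as the obstacle to comparing the two approaches. It disappears on the universal cover, where the cuffs of a pair-of-pants decomposition are chords of a disc just as arcs are. We build a small category from all the chords, and show that it is a colimit over any such decomposition. Its category of modules is then a limit. Restricting to the modules that depend continuously on the end-points of the chords gives $\cC_\Gamma$.

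Our chords are matrix factorizations over a cyclically ordered set, an idea taken from Dyckerhoff--Kapranov \cite{DK} and Igusa--Todorov \cite{IT}. The continuity condition comes from the theory of persistence modules \cite{CCS, CSGO}.

\subsection{An example: genus two}

There are two trivalent graphs of genus two with no external edges, the theta graph and the dumbbell, and they produce the same categories. For $N=4$ there are three families. In the first some curve has odd winding number. In the other two $\eta$ is a spin structure, either even or odd. Within each family the product of the three gluing parameters, suitably signed, is a complete invariant. If we collapse the grading to $\Z_2$ then the two spin families merge, but the parameter can still be read off from the category.

\subsection{Desiderata}

For closed surfaces we don't compare $\cF$ with a category defined by Floer theory; for the canonical $\Z_2$-grading see \cite{PS2}. We don't give a formula for the sign in Theorem \ref{thm.A}(2), which depends on conventions for Kn\"orrer periodicity. The closed torus has no pair-of-pants decomposition and we say nothing about it.

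\section{Background}\label{sec.background}

Modules are right modules. We write $D(\cA)$ for the derived category of $\cA$, $HM$ for the cohomology of a complex, and $\Hom^*$ for the cohomology of a morphism complex. Dimensions are summed over $\Z_N$. Limits and colimits of categories are homotopy limits and colimits. Rings such as $k[x,y,z]$ are commutative in the ungraded sense, even if some variables are odd.

\subsection{Twisted surfaces}\label{sec.surfaces}

Give $\Sigma$ a hyperbolic metric with geodesic boundary, so that $\pi=\pi_1\Sigma$ acts on the circle at infinity $\R/\Z$. The fundamental group $\tilde\pi$ of the unit tangent bundle acts on $\R$. It is an extension of $\pi$ by the central element
$$w: t\mapsto t+1.$$
For a subgroup $G\subset\pi$ we write $\tilde G\subset\tilde\pi$ for its preimage, and $\Lambda_G\subset\R$ for the preimage of its limit set. Put $\Lambda=\Lambda_\pi$.

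A \emph{closed geodesic} will always be primitive and unoriented, and we call it \emph{interior} if it isn't a boundary component. We use the same letter $\gamma$ for the geodesic, for an element of $\pi$ representing it, and for the unique lift of this element to $\tilde\pi$ that has fixed points in $\R$. This lift is the class of the tangent vector. We write $i(\gamma,\delta)$ for the number of crossings, so $i(\gamma,\gamma)$ counts each self-crossing twice. We'll use some standard facts.
\begin{enumerate}
\item[(F1)] A non-trivial finitely generated $G\subset\pi$ acts cocompactly on the convex hull of its limit set. Hence the translates of this hull, indexed by $\pi/G$, form a locally finite family.
\item[(F2)] Distinct axes have no common end-point. The pairs of end-points of lifts of interior closed geodesics are dense in $\Lambda\times\Lambda$.
\item[(F3)] If $\Sigma$ is closed then $\Lambda=\R$. Otherwise $\Lambda$ is perfect and nowhere dense, and its complementary intervals, the \emph{gaps}, are cut off by the lifts of the boundary components.
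\end{enumerate}

A \emph{line field modulo $N$} is a homomorphism $\eta:\tilde\pi\to\Z_N$ with $\eta(w)=2$, and $\eta(\gamma)$ is the \emph{winding number} of $\gamma$. For $N=0$ this is a homotopy class of line fields. On a closed surface one exists if and only if $N$ divides $4g-4$; in particular $N>0$.

Choose a normalized cocycle on $\pi$ representing $\omega$, and let
$$A=k^\omega[\tilde\pi]$$
be the twisted group algebra, graded by $\eta$. It contains $w$ as a central element of degree 2. Let $A_G\subset A$ be the span of $\tilde G$. An isomorphism of twisted surfaces induces an isomorphism of these algebras, and a compatible order-preserving bijection of the sets $\Lambda$. Our category will depend only on these data, so it won't depend on the metric.

\subsection{Decorated graphs}\label{sec.graphs}

We follow \cite[Sec.~3]{Seg}. A \emph{decoration} of a connected trivalent graph $\Gamma$ consists of:
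\begin{itemize}
\item A degree $\alpha_x\in\Z_N$ for each half-edge. These sum to 2 at each vertex and to 0 along each internal edge.
\item Elements $\beta_{xy}\in\Z_N/\alpha_x$ for each vertex $x\cup y\cup z$ and each ordering of its half-edges, with $\beta_{xz}=\beta_{xy}+\alpha_z-1$.
\item A scalar $\lambda_e\in k^*$ for each internal edge.
\end{itemize}

At a vertex $v=x\cup y\cup z$, grade $k[x,y,z]$ by $\alpha$ and consider free graded modules with an endomorphism $d$ of degree 1 such that $d^2=xyz$. The factorization $x\cdot yz$ gives such an object, called $\cO/x$, and similarly we have $\cO/y$ and $\cO/z$. Let $\cC_v$ be the category that they split-generate. A direct calculation gives
\begin{equation}\label{eq.Ext}
\End^*(\cO/z)=k[x,y]/xy,\qquad \Hom^*(\cO/x,\cO/y)=k[z]\,\theta_{xy},\qquad \theta_{yx}\theta_{xy}=\pm z
\end{equation}
and the same with the variables permuted. Up to shifts and signs, $(\theta_{xy},\theta_{yz},\theta_{zx})$ and $(\theta_{yx},\theta_{xz},\theta_{zy})$ are exact triangles. They come from sequences like $0\to\cO/y\to\cO/xy\to\cO/x\to0$.

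To a half-edge $x$ we attach $\cC_x=\Perf k[x^{\pm1}]$, and the functor $\cC_v\to\cC_x$ given by
\begin{equation}\label{eq.Knorrer}\Hom(\cO/z,-)[x^{-1}]\end{equation}
followed by the shift $[\beta_{xy}]$. Along an internal edge $e=x\cup y$ we identify $\cC_x$ with $\cC_y$ by $x\mapsto\lambda_ey^{-1}$. The limit of this diagram is $\cC_\Gamma$.

Here we have chosen $\cO/z$ rather than $\cO/y$, a lift of $\beta_{xy}$ to $\Z_N$, and a sign convention for the action of $x$. We regard these choices as part of the decoration. Changing them changes at most the signs of the $\lambda_e$.

\begin{rem} Segal doesn't take idempotent completions at the vertices. His category is a full subcategory of ours, and we'll see in Remark \ref{rem.idem} that it is Morita equivalent to it.\end{rem}

\subsection{Arcs and triangles}\label{sec.HKK}

Suppose $\partial\Sigma\neq\emptyset$. By $\Fuk_\eta(\Sigma)$ we mean the category of \cite[Sec.~3]{HKK}, with the whole boundary marked. For $N>0$ we lift $\eta$ to $\Z$ and reduce the grading. Choose an ideal triangulation, \emph{i.e.}~a maximal system of disjoint non-isotopic essential arcs. We need two facts about the category.
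\begin{enumerate}
\item[(H1)] It is generated by the arcs. A basis for the cohomology of the morphisms between them is given by the identities and the \emph{boundary paths}, which are composites of consecutive angles around one boundary component. The degrees of the angles in each triangle sum to 1, and all such degrees arise from some line field. Its winding number along a closed geodesic is the signed sum of the degrees of the angles that the geodesic cuts off.
\item[(H2)] It is the colimit of one copy of $\Perf k$ for each arc, and one copy of the $A_2$ category, the universal exact triangle, for each triangle \cite[Sec.~3.6]{HKK}.
\end{enumerate}
So suppose that in some other category we have an object for each arc, and an exact triangle on these objects for each triangle. By (H2) we get a functor from $\Fuk_{\eta}(\Sigma)$, for the line field determined by the degrees, which sends the angles to the given maps up to sign. By (H1) it is fully faithful provided that the identities and the composites along boundary paths form a basis.

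\section{Categories from the circle at infinity}\label{sec.circle}

\subsection{Chords}

Let $G\subset\pi$ be a subgroup and let $X\subset\R$ be a non-empty $\tilde G$-invariant set. Consider finitely generated free graded $A_G$-modules $E$ in which every basis vector has a \emph{level} in $X$. If $\epsilon$ has level $t$ and $h\in\tilde G$ then we give $\epsilon h$ the level $h^{-1}t$. The spans $E_{\leq t}$ of the vectors of level at most $t$ form a filtration of $E$. A \emph{filtered factorization} is such an $E$ with a filtered $A_G$-linear map $d$ of degree 1 satisfying $d^2=w$. With filtered $A_G$-linear maps as morphisms, these form a pretriangulated dg-category.

For $s\leq t\leq s+1$ in $X$ the \emph{chord} $L_{s,t}$ has basis vectors $\epsilon_0,\epsilon_1$, of degrees $0,1$ and levels $t,s$, with
$$d\epsilon_0=\epsilon_1,\qquad d\epsilon_1=\epsilon_0w.$$
Let $\cA_G(X)$ be the full subcategory of chords. Both $L_{s,s}$ and $L_{s,s+1}$ are contractible. Evaluation at $\epsilon_0$ gives a surjective chain map
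\begin{equation}\label{eq.window}\Hom(L_{s,t},E)\To E_{\leq t}/E_{\leq s}\end{equation}
whose kernel is $\Hom(L_{s,s},E)$, so it is a quasi-isomorphism. In particular in $\cA_1(X)$, where the group is trivial, $\Hom^*(L_{s,t},L_{s',t'})$ is one-dimensional if exactly one of $s',t'$ lies in $(s,t]+\Z$, and is zero otherwise.

The algebra $A_G$ is a sum of invertible $k[w^{\pm1}]$-modules indexed by $G$. Tensoring with them defines an action of $G$ on the shifts of objects of $\cA_1(X)$. The category $\cA_G(X)$ is the orbit category, that is, the homotopy coinvariants. In it $L_{hs,ht}$ is isomorphic to a shift of $L_{s,t}$ for all $h\in\tilde G$.
\pgap

For $M\in D(\cA_G(X))$ write $M(s,t)$ for the value of $M$ on $L_{s,t}$. If $s\leq s'$ and $t\leq t'$ then the identity matrix is a map $L_{s',t'}\to L_{s,t}$, giving a \emph{structure map} $M(s,t)\to M(s',t')$. These maps have two basic properties.
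\begin{enumerate}
\item[(M1)] For $s\leq s'\leq t\leq t'\leq s+1$ there is an exact triangle
$$M(s,t)\To M(s',t)\oplus M(s,t')\To M(s',t').$$
In particular we have exact triangles $M(s,t)\to M(s,t')\to M(t,t')$, and $M(t,s+1)\cong M(s,t)[1]$.
\item[(M2)] The map $HM(s,t)\to HM(s',t')$ is zero if $t\leq s'$ or $s+1\leq t'$.
\end{enumerate}
The first holds because the corresponding sequence of chords is split exact as a sequence of filtered modules. In the second the map factors through $HM(t,t)$ or $HM(s,s+1)$.

\begin{lem}\label{lem.cut}
Let $a<b<a+1$. Suppose that $X_1\subset[a,b]+\Z$ and $X_2\subset[b,a+1]+\Z$ both contain $X_0=\{a,b\}+\Z$. Then $\cA_1(X_1\cup X_2)$ is the pushout of $\cA_1(X_1)$ and $\cA_1(X_2)$ along $\cA_1(X_0)$.
\end{lem}

This is the 2-Segal property of \cite{DK}.

\begin{proof}
If $a\in X$ then by (M1) the chords $L_{a,t}$ generate $\cA_1(X)$. By \eqref{eq.window} they form the linearization of the ordered set $X\cap(a,a+1)$, with the order reversed. For $X_1\cup X_2$ this set is obtained by joining those for $X_1$ and $X_2$ end-to-end at $b$. If the sets are finite then all the categories are free on linear quivers and the claim is clear. The general case is a filtered colimit of finite ones.
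\end{proof}

\subsection{Continuous modules}

\begin{defn}
A module $M\in D(\cA_G(X))$ is \emph{continuous} if
$$\colim_{s\uparrow t}HM(s,t)=0$$
for every $t\in X$ that is a limit from below of points of $X$. For a non-trivial finitely generated $G\subset \pi$ let $\cD_G\subset D(\cA_G(\Lambda_G))$ be the subcategory of continuous modules. Write $\cD=\cD_\pi$, and define
$$\cF=\cF(\Sigma,\eta,\omega)$$
to be the category of compact objects of $\cD$.
\end{defn}

Continuous modules are closed under sums and cones. By (M1), continuity says that $HM(s,t)$ turns increasing limits in either variable into colimits.

\begin{lem}\label{lem.dense}
Let $X\subset Y$ be $\tilde G$-invariant, and suppose each point of $Y\setminus X$ is a limit from below of points of $X$. Then restriction from $\cA_G(Y)$ to $\cA_G(X)$ is an equivalence on continuous modules.
\end{lem}
\begin{proof}
A point that is a limit from below of $Y$ is also one of $X$, so continuity at points of $X$ can be tested on $X$. By \eqref{eq.window} a chord with ends in $X$ is continuous at each point of $Y\setminus X$, hence so is every module induced from $\cA_G(X)$. So induction preserves continuous modules, and it is a fully faithful left adjoint to restriction. A continuous module that vanishes on $X$ vanishes on $Y$, so the two functors are inverse.
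\end{proof}

If $\partial\Sigma\ne\emptyset$ let $\Omega\subset\Lambda$ be the set of upper end-points of gaps; if $\Sigma$ is closed put $\Omega=\emptyset$. These are the points of $\Lambda$ that aren't limits from below. By (F3) and the lemma,
\begin{equation}\label{eq.arcs}\cD=D(\cA_\pi(\Omega))\qquad\text{if }\partial\Sigma\neq\emptyset.\end{equation}
Chords with ends in $\Omega$ correspond to arcs in $\Sigma$.

If $\gamma$ is a closed geodesic then $\Lambda_{\langle\gamma\rangle}=\{a,b\}+\Z$, where $a<b<a+1$ are the ends of its axis. By \eqref{eq.window} evaluation on $L_{a,b}$ identifies $\cD_{\langle\gamma\rangle}$ with $D(k[\gamma^{\pm1}])$, where $\gamma$ has degree $\eta(\gamma)$.

\subsection{Restriction to subgroups}

Let $G\subset\pi$ be non-trivial and finitely generated. Restricting modules along
$$\cA_G(\Lambda_G)\To\cA_G(\Lambda)\To\cA_\pi(\Lambda)$$
gives a functor $r_G:\cD\to\cD_G$.

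For $t\in\R$ let $t^+$ be the least point of $\Lambda_G$ with $t^+\geq t$. Then $L_{s,t}\mapsto L_{s^+,t^+}$ is right adjoint to the first arrow above. So restriction along that arrow has the right adjoint $M\mapsto M^+$, where
$$M^+(s,t)=M(s^+,t^+).$$
If $M$ is continuous then so is $M^+$, because either $t$ is a limit from below of $\Lambda_G$ or else $s^+=t^+$ for $s$ just below $t$. Let $j_GM\in\cD$ be the induction of $M^+$ along the second arrow. Suppressing shifts, we have
\begin{equation}\label{eq.j}j_GM(s,t)=\bigoplus_{h\in \tilde G\backslash\tilde\pi}M\big((hs)^+,(ht)^+\big).\end{equation}

\begin{prop}\label{prop.adjoint}
The functor $j_G$ is right adjoint to $r_G$, and the counit is projection to the summand $h=1$. In particular $r_G$ preserves compact objects.
\end{prop}
\begin{proof}
On all modules the right adjoint is the coinduction of $M^+$, given by \eqref{eq.j} with a product in place of the sum. Let $Q$ be the cone of the map from the sum to the product. We must show that there are no maps from a continuous module to $Q$.

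Write $t'\prec t$ if $t'<t$ or $t'=t\in\Omega$, and take $s'\prec s$ and $t'\prec t$. By (M2), the structure map from $(s',t')$ to $(s,t)$ vanishes on the cohomology of the factor $h$ unless $h^{-1}\Lambda_G$ meets both $\Lambda\cap[s,t')$ and $\Lambda\cap[t,s'+1)$. These two sets have disjoint closures in the circle, so the geodesics joining them all meet a fixed compact set. By (F1) only finitely many factors survive. Hence $HQ(s',t')\to HQ(s,t)$ is zero.

Let $\cI\subset\cA_\pi(\Lambda)$ be the dg-ideal of maps sending each vector of level $t$ into the span of vectors of level $\prec t$. Then $\cI(L_{s,t},-)$ is the filtered union of the $\Hom(L_{s',t'},-)$, so for any module $P$
$$H(P\otimes^{L}\cI)(s,t)=\colim_{s'\prec s,\;t'\prec t}HP(s',t').$$
Thus $Q\otimes^L\cI=0$, while $P\otimes^L\cI\to P$ is an isomorphism if $P$ is continuous. By naturality every map $P\to Q$ is then zero.

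The last claim holds because $j_G$ preserves sums.
\end{proof}

\subsection{Gluing}

Cut $\Sigma$ along disjoint simple interior closed geodesics $\sigma_e$ into pieces $\Sigma_v$. Write $\cD_e$ and $\cD_v$ for the categories attached to their fundamental groups, $\cF_e$ and $\cF_v$ for the compact objects, and $r_e$, $r_v$ for the restriction functors. Note that $\cF_v$ is the category of the twisted surface $\Sigma_v$.

\begin{thm}\label{thm.glue}
Restriction gives an equivalence
$$\cD\isoto\lim\Big(\prod_v\cD_v\rightrightarrows\prod_e\cD_e\Big),$$
and the same holds with $\cF$ in place of $\cD$.
\end{thm}
\begin{proof}
Let $T$ be the tree dual to the lifts of the $\sigma_e$. Each vertex $v$ or edge $e$ of $T$ has a stabilizer, with limit set $\Lambda_v$ or $\Lambda_e$. Put $X=\bigcup_v\Lambda_v$. Applying Lemma \ref{lem.cut} one leaf at a time, and passing to the union of all finite subtrees, we see that $\cA_1(X)$ is the colimit over $T$ of the categories $\cA_1(\Lambda_v)$ and $\cA_1(\Lambda_e)$.

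This diagram is $\pi$-equivariant. Taking coinvariants expresses $\cA_\pi(X)$ as the colimit over $T/\pi$ of the categories of chords for the stabilizers. So $D(\cA_\pi(X))$ is the limit of their derived categories along the restriction functors.

Suppose $t\in\Lambda_v$ is a limit from below of $X$ but not of $\Lambda_v$. Then $t$ is the upper end of a gap of $\Lambda_v$ cut off by an edge of $T$, and it is a limit from below of $\Lambda_{v'}$, where $v'$ is the other end of that edge. So a module on $X$ is continuous if and only if all its restrictions are.

A geodesic ray to a point of $\Lambda\setminus X$ crosses infinitely many lifts of the $\sigma_e$, and their end-points approach that point from both sides. So by Lemma \ref{lem.dense} the continuous modules on $X$ form the category $\cD$. This proves the first claim.

Compact objects have compact restrictions by Proposition \ref{prop.adjoint}. The converse holds because the limit is finite and the restriction functors preserve sums.
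\end{proof}

\section{$\cC_\Gamma$ as a Fukaya category}\label{sec.HMS}

In this section we prove Theorem \ref{thm.A}.

\begin{prop}\label{prop.HKK} If $\partial\Sigma\neq\emptyset$ then $\cF\cong\Fuk_\eta(\Sigma)$.\end{prop}
\begin{proof}
We can take the trivial cocycle, and by lifting $\eta$ we can assume $N=0$. Choose an ideal triangulation and a chord for each of its arcs. Any chord with ends in $\Omega$ crosses finitely many lifts of these arcs, so by (M1) it is an iterated cone on their shifts. Hence they split-generate $\cF$, by \eqref{eq.arcs}. Also (M1) gives us an exact triangle for each triangle of the triangulation.

Morphisms in $\cA_\pi(\Omega)$ are sums of morphisms in $\cA_1(\Omega)$ over the lifts of the target. Lifts of our arcs don't cross. So by \eqref{eq.window} there is a morphism between two distinct lifts exactly when they share an end-point and the second lies on a specified side of the first. It is a structure map, and so it is the composite of the angles in between. We orient the circle so that this direction agrees with that of the boundary paths. Then by Section \ref{sec.HKK} we have $\cF\cong\Fuk_{\eta'}(\Sigma)$ for some line field $\eta'$.

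Let $\gamma$ be a closed geodesic whose axis has ends $a<b<a+1$. Write the successive lifts of arcs that meet the axis as $L_{s,t}$ with $a<s\leq b<t\leq a+1$. Neighbours are joined by structure maps of degree zero, in one direction or the other, and after one period we reach the translate by $\gamma$. So the signed sum of the degrees of the angles is $\eta(\gamma)$, up to a universal sign. These elements $\gamma$ generate $\tilde\pi$, and $\eta(w)=\eta'(w)=2$. Hence $\eta'=\eta$.
\end{proof}

Now let $P$ be a pair-of-pants whose boundary components $x,y,z$ have winding numbers $\alpha_x,\alpha_y,\alpha_z$. The next lemma is a graded form of the equivalence in \cite{AAEKO}.

\begin{lem}\label{lem.pants}
There is an equivalence $\cF(P)\cong\cC_v$. It takes restriction to the boundary component $x$ to a shift of the functor \eqref{eq.Knorrer}, with $x$ acting as $\pm\gamma_x$ for a generator $\gamma_x$ of the boundary subgroup.
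\end{lem}
\begin{proof}
The three seams cut $P$ into two triangles. Assign $\cO/z$ to the seam joining $x$ and $y$, and so on, and use the two exact triangles of Section \ref{sec.graphs}. By \eqref{eq.Ext} the boundary paths form a basis, and the loop around the boundary component $x$ goes to $\pm x$. So Section \ref{sec.HKK} and Proposition \ref{prop.HKK} give the equivalence.

Let $(a,b)$ be a gap belonging to $x$, and let $L=L_{b,t}$ be an arc starting there. Let $\gamma_x$ be the generator of the stabilizer that moves $t$ upwards. Then $\gamma_x^nt$ increases to $a+1$, so for continuous $M$
\begin{equation}\label{eq.boundary}
M(b,a+1)\cong\colim_nM(b,\gamma_x^nt)=\Hom(L,M)[x^{-1}],
\end{equation}
where $x$ is the boundary loop $L\cong L_{b,\gamma_xt}\to L$. Now take $L$ to be a seam.
\end{proof}

Notice that \eqref{eq.boundary} holds on any surface with boundary.

\begin{proof}[Proof of Theorem \ref{thm.A}]
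Part (1) is Proposition \ref{prop.HKK}. Take a pair-of-pants decomposition of $\Sigma$ with graph $\Gamma$, and put one base-point in each piece. This replaces $\tilde\pi$ by a groupoid. It is generated by the groups of the pieces and one arrow $\tau_e$ for each internal edge $e=x\cup y$, which commutes with $w$ and conjugates $\gamma_x$ to $\gamma_y^{-1}$.

A line field is then the same thing as a choice of the degrees $\alpha$, together with an arbitrary degree for each $\tau_e$. A central extension of $\pi$ by $k^*$ splits over each piece, so it is given by relations
$$\tau_e\gamma_x\tau_e^{-1}=\nu_e\gamma_y^{-1}$$
with arbitrary $\nu_e\in k^*$. If $\Sigma$ is closed then by Mayer--Vietoris its class is $\prod_e\nu_e$; this fixes our identification of $H^2(\Sigma,k^*)$ with $k^*$.

By Theorem \ref{thm.glue} and Lemma \ref{lem.pants}, $\cF$ is the limit of the categories $\cC_v$ and $\cC_x$, glued along each edge by $x\mapsto\pm\nu_ey^{-1}$ and some shift. So $\cF\cong\cC_\Gamma$ for a decoration with $\lambda_e=\pm\nu_e$. Changing the degree of $\tau_e$ by 1 changes the shift along $e$ by 1, and the signs don't depend on the $\nu_e$. Shifts at external edges don't affect the limit. Hence every decoration occurs.

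It remains to compare winding numbers. Those around the cuffs are the $\alpha_x$. For a cycle $c\subset\Gamma$, Segal's invariant $b_c$ is the alternating sum of the $\beta$'s along $c$, taken modulo the degrees of the edges of $c$. It is the total shift that we pick up when we glue seams all the way round $c$. Let $\delta$ be a simple closed geodesic following $c$. By \eqref{eq.j} the object $j_{\langle\delta\rangle}k[\delta^{\pm1}]$ restricts, on each piece along $c$, to a sum of copies of a seam indexed by the powers of $\delta$. These copies are matched across the cuffs, and going once round $c$ takes each to the next, which is shifted by $\pm\eta(\delta)$. So $b_c$ is the residue of $\pm\eta(\delta)$.
\end{proof}

\begin{rem}\label{rem.idem}
An arc $L_{s,t}$ restricts on each piece to a finite sum of shifts of arcs $L_{(hs)^+,(ht)^+}$, and these are iterated cones on the seams. So the arcs, which split-generate $\cC_\Gamma$, lie in the limit formed without idempotent completion.
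\end{rem}

\section{Objects from closed geodesics}\label{sec.curves}

To prove Theorem \ref{thm.B} we need to recognize simple closed curves inside $\cF$. Results of this kind are known for other models of the Fukaya category \cite{HKK, AS, PS2}. We need one that holds for all our gradings and B-fields, so we give a direct argument. Throughout this section $N>0$.

\subsection{Local systems}

For a closed geodesic $\gamma$ write $r_\gamma$ and $j_\gamma$ for the functors attached to $\langle\gamma\rangle$. The ring $k[\gamma^{\pm1}]$ is a graded principal ideal domain, so we can identify its dg-modules with their cohomology. Let $m_\gamma$ be the order of $\eta(\gamma)$ in $\Z_N$. Up to shift, the indecomposable finite-dimensional modules are
$$V=k[\gamma^{\pm1}]/f(\gamma^{m_\gamma})$$
where $f$ is a power of an irreducible polynomial and $f(0)\neq0$. They satisfy $\dim\End^*(V)=2\dim V$, and $V[n]\cong V$ if and only if $n$ is a multiple of $\eta(\gamma)$.

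Let $\delta$ be a closed geodesic whose axis has ends $a,b$. By \eqref{eq.j}, $r_\delta j_\gamma V$ contains one copy of $V$ for each lift of $\gamma$ with exactly one end in $[a,b)$. By (F2) these are the lifts that cross the axis, which $\delta$ permutes freely, and the axis itself if $\gamma=\delta$. So for finite-dimensional $V$
\begin{equation}\label{eq.rj}
r_\delta j_\gamma V=\big(\text{free of rank }i(\gamma,\delta)\dim V\big)\oplus\begin{cases}V&\gamma=\delta\\0&\gamma\neq\delta,\end{cases}
\end{equation}
and by adjunction, if $W$ is also finite-dimensional,
\begin{equation}\label{eq.dim}
\dim\Hom^*(j_\gamma V,j_\delta W)=i(\gamma,\delta)\dim V\dim W+\begin{cases}\dim\Hom^*(V,W)&\gamma=\delta\\0&\gamma\neq\delta.\end{cases}
\end{equation}

\begin{lem}\label{lem.left}
Let $V$ be finite-dimensional and $M\in\cD$. Applying $r_\gamma$ and restricting to $V\subset r_\gamma j_\gamma V$ gives an isomorphism
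$$\Hom^*(j_\gamma V,M)\isoto\Hom^*(V,r_\gamma M).$$
In particular $j_\gamma V$ is compact.
\end{lem}
\begin{proof}
The map is defined for all $V$, and its source is $\Hom^*(V^+,M)$ computed over $\cA_{\langle\gamma\rangle}(\Lambda)$. It is enough to show that when $V=k[\gamma^{\pm1}]$ every non-zero homogeneous $f\in k[\gamma^{\pm1}]$ acts invertibly on its cone.

Let $a<b<a+1$ be the ends of the axis, and represent this free module by $L_{b,a+1}$. Comparing levels shows that $V^+$ is the colimit of the chords $L_{s,t}$, as $s$ decreases through $\Lambda\cap(a,b]$ and $t$ decreases through $\Lambda\cap(b,a+1]$. So our map is
$$\holim_{s,t}M(s,t)\To M(b,a+1).$$
Factor it through $\holim_t M(b,t)$. By (M1) its cone is built, compatibly with $\gamma$, from shifts of $\holim_sM(s,b)$ and $\holim_tM(t,a+1)$.

Replacing $\gamma$ by its inverse if necessary, suppose that $\gamma$ moves points of $(a,b)$ upwards. The composites $M(s,b)\to M(\gamma s,b)\cong M(s,b)$ form an endomorphism of the inverse system, which induces the action of a generator of $\langle\gamma\rangle$ on its limit. By continuity this endomorphism is locally nilpotent on each $HM(s,b)$. Up to a unit $f$ is a polynomial in this generator with constant term 1. So it acts invertibly on each term, and hence on the limit. The same argument applies to $M(t,a+1)$.
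\end{proof}

\begin{lem}\label{lem.tails}
Let $\gamma$ be an interior closed geodesic whose axis has ends $a,b$, and let $a<s<b<t<a+1$ in $\Lambda$. For $M\in\cD$ and $\xi\in HM(a,b)$, all but finitely many of the classes $\xi\gamma^n$ map to zero in $HM(s,t)$.
\end{lem}
\begin{proof}
Both $a$ and $b$ are limits from below, so $\xi$ comes from $HM(s',t')$ with $b-1<s'<a<t'<b$. Its translates come from the groups $HM(\gamma^ns',\gamma^nt')$. As $n$ goes to infinity in one direction $\gamma^nt'$ tends to $a<s$. In the other direction $\gamma^ns'+1$ tends to $b<t$. Now use (M2).
\end{proof}

\begin{lem}\label{lem.generate}
Suppose $M\in\cD$ restricts to zero on each boundary component, and $\Hom^*(j_\gamma V,M)=0$ for all interior $\gamma$ and finite-dimensional $V$. Then $M=0$.
\end{lem}
\begin{proof}
In the situation of Lemma \ref{lem.tails}, sending $\xi$ to the images of all its translates gives a map from $HM(a,b)$ to the free $k[\gamma^{\pm1}]$-module $\bigoplus_nHM(s,t)$. By Lemma \ref{lem.left}, $\gamma^N-1$ acts invertibly on the source, so this map is zero. Hence $HM(a,b)\to HM(s,t)$ is zero.

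Since $M$ vanishes on each gap, we can replace the upper end of a gap by its lower end. So it's enough to show that $HM(s,t)=0$ when $s<t<s+1$ are both limits from below. Any class then comes from a nearby $HM(s',t')$ with $s'<s$ and $t'<t$. By (F2) the map from there factors through $HM(a,b)$ for some interior axis, so the class is zero.
\end{proof}

In particular $\cD$ is compactly generated when $\Sigma$ is closed. We already know this when $\Sigma$ has boundary, by \eqref{eq.arcs}.

\subsection{Proper objects}

Call $E\in\cF$ \emph{proper} if $\Hom^*(F,E)$ is finite-dimensional for all $F\in\cF$. By Proposition \ref{prop.adjoint} the objects $j_\gamma V$ with $V$ finite-dimensional are proper.

\begin{lem}\label{lem.torsion}
If $E\neq0$ is proper then $r_\gamma E$ has non-zero torsion for some $\gamma$.
\end{lem}

The idea is that the rectangle measure \cite{CSGO} of $E$ is a geodesic current \cite{Bon} with integer values.

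\begin{proof}
For real $s\leq t\leq s+1$ put $H(s,t)=HE(s^+,t^+)$, where we round up to $\Lambda$. This satisfies (M1) and (M2), and turns increasing limits into colimits. For $a<b<c<d<a+1$ we call $[a,b)\times[c,d)$ a \emph{box}, and define
$$\mu\big([a,b)\times[c,d)\big)=\rank\big(H(b,d)\to H(c,a+1)\big).$$
By continuity $\mu$ is non-zero on some box.
\pgap

\noindent\emph{$\mu$ is finite.} If $\Sigma$ has boundary then by (F3) the map factors through $HE(s,t)$ for some $s,t\in\Omega$, and this is finite-dimensional. If $\Sigma$ is closed then by (F2) it factors through some $r_\gamma E$ as in Lemma \ref{lem.tails}. This module is finitely generated, so that lemma shows that the rank is finite.
\pgap

\noindent\emph{$\mu$ is additive under subdivision.} Let $U\subset H(c,a+1)$ be the image of $H(b,d)$. For $c<c'<d$ and $a<a'<b$, (M1) gives exact sequences
$$H(b,c')\to H(b,a+1)\to H(c',a+1),\qquad H(a',d)\to H(c,d)\to H(c,a'+1).$$
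By the first, the kernel of $U\to H(c',a+1)$ is the image of $H(b,c')$. By the second, the kernel of $U\to H(c,a'+1)$ is the image of $H(a',d)$. These give additivity in the two directions.
\pgap

\noindent\emph{$\mu$ has an atom.} Call $(a,c)$ an \emph{atom} if $\mu([a,b)\times[c,d))>0$ for all $b$ and $d$. Start with a box on which $\mu>0$. The function $s\mapsto\mu([s,b)\times[c,d))$ is integer-valued, non-increasing and left-continuous, and it vanishes at $s=b$. So there is a largest $a_0<b$ at which it is positive. Similarly there is a largest $c_0<d$ such that $\mu([a_0,b)\times[c_0,d))>0$. By additivity $(a_0,c_0)$ is an atom, and by (M2) both $a_0$ and $c_0$ lie in $\Lambda$.
\pgap

By additivity each box contains finitely many atoms. So the geodesics joining the two co-ordinates of an atom form a locally finite $\pi$-invariant family in the universal cover of $\Sigma$. As $\Sigma$ is compact, each of them is the axis of a closed geodesic.

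Let $\gamma$ be the closed geodesic belonging to $(a_0,c_0)$. The images of $H(b,d)$ in $H(c_0,a_0+1)\cong r_\gamma E[1]$ are non-zero and finite-dimensional, and they decrease as $b\downarrow a_0$ and $d\downarrow c_0$. Their intersection is a non-zero finite-dimensional $\gamma$-invariant subspace.
\end{proof}

\begin{prop}\label{prop.objects}
The indecomposable proper objects are the objects $j_\gamma V$ with $V$ indecomposable and finite-dimensional. The object determines $\gamma$ and $V$.
\end{prop}
\begin{proof}
By \eqref{eq.rj} the only torsion in any restriction of $j_\gamma V$ is $V$ itself. This proves the last claim, and by Lemma \ref{lem.torsion} it shows that $j_\gamma V$ is indecomposable. So $\End^0(j_\gamma V)$ is a finite-dimensional local ring.

Let $E$ be proper and indecomposable. Some $r_\gamma E$ has torsion, and it is finitely generated, so it has an indecomposable finite-dimensional summand $V$. By Lemma \ref{lem.left} and Proposition \ref{prop.adjoint} the inclusion and projection give maps
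$$j_\gamma V\To E\To j_\gamma V.$$
The composite acts as the identity on the torsion of $r_\gamma j_\gamma V$. So it isn't nilpotent, hence it is invertible, and $E\cong j_\gamma V$.
\end{proof}

\section{$\cC_\Gamma$ as a complete invariant}\label{sec.Torelli}

We now prove Theorem \ref{thm.B}. The `if' direction holds by construction, so suppose we have an equivalence
$$\Phi:\cF(\Sigma,\eta,\omega)\isoto\cF(\Sigma',\eta',\omega').$$
It extends to the categories $\cD$, since they are compactly generated. Forming $\cD$ commutes with extending the field, and with reducing the grading modulo an even divisor of $N$, so we're free to do either. Assume from now on that $k$ is algebraically closed. Assume also that $N>0$, until Section \ref{sec.numerical}.

\subsection{Handles}

For an indecomposable proper object $E=j_\gamma V$, let $m(E)$ be the number of $n\in\Z_N$ with $E[n]\cong E$. By Proposition \ref{prop.objects} this is $m_\gamma$. Call $E$ a \emph{circle} if
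$$\dim\End^*(E)=2m(E).$$
By \eqref{eq.dim} this happens exactly when $\gamma$ is a simple curve and $V$ is a simple module. Up to shift, the circles on a given curve are parametrized by $k^*$. If $E$ and $F$ are circles on $\gamma$ and $\delta$, and neither is a shift of the other, then
\begin{equation}\label{eq.i}\dim\Hom^*(E,F)=i(\gamma,\delta)\,m(E)\,m(F).\end{equation}
So $\Phi$ preserves circles, their intersection numbers, and the subgroups of $\Z_N$ generated by their winding numbers. Reading off intersection numbers in this way follows \cite{AS}.

\begin{lem}\label{lem.handles}
The surfaces $\Sigma$ and $\Sigma'$ have the same genus, and they have geometric symplectic bases on which $\eta$ and $\eta'$ take the same values.
\end{lem}
\begin{proof}
Choose circles on a geometric symplectic basis $\gamma_1,\delta_1,\dots,\gamma_g,\delta_g$ of $\Sigma$. Their images lie on simple curves $\gamma_l',\delta_l'$ with the same intersection numbers. So $g'\geq g$, and $g'=g$ by symmetry. Orient the curves so that $\gamma_l'\cdot\delta_l'=1$.

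The pairs $(\eta(\gamma_l),\eta(\delta_l))$ and $(\eta'(\gamma_l'),\eta'(\delta_l'))$ generate the same subgroup of $\Z_N$. Dehn twists in the $l$th handle act on such a pair by the elementary matrices, and $SL_2(\Z)$ acts transitively on the generating pairs of a cyclic group. So after some twists the pairs agree.
\end{proof}

\subsection{The boundary}

\begin{lem}\label{lem.boundary}
There is a bijection $x\mapsto x'$ between the boundary components of $\Sigma$ and $\Sigma'$ such that $\alpha_x=\alpha_{x'}$.
\end{lem}
\begin{proof}
By \eqref{eq.rj} and \eqref{eq.dim}, a circle $E$ lies on the boundary if and only if every indecomposable proper $F$ with $\Hom^*(F,E)\neq0$ lies in the thick subcategory generated by $E$. So $\Phi$ preserves boundary circles.

Define the \emph{support} of $F\in\cF$ to be the set of boundary circles $E$, up to shift, with $\Hom^*(F,E)\neq0$. On a component $x$ it is finite if $r_xF$ is torsion, and otherwise it is everything. An arc with both ends on $x$ has exactly that component as its support. So the boundary components are the minimal infinite supports, and this gives our bijection. If there is just one component then its winding number is determined by the genus, so suppose there are at least two.

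Let $L$ be an embedded arc from $x$ to a different component $y$, and choose $L'$ similarly for $x'$. By (H1) we have $\End^*(L)=k[x,y]/xy$. Moreover $\Hom^*(L,F)$ is finitely generated over this ring when $F$ is an arc of a triangulation containing $L$, and hence for all $F\in\cF$. The same holds for $L'$.

We have $\dim\Hom^*(L,E)=m(E)$ for each circle $E$ on $x$, so the same is true for $\Phi L$ and each circle on $x'$. A free summand of $r_{x'}\Phi L$ contributes $m(E)$ to this dimension, and an indecomposable torsion summand contributes $2m(E)$ for some $E$. So $r_{x'}\Phi L$ is free of rank one, and $x\in\End^*(L)$ acts on it by an element $p\in k[x'^{\pm1}]$ of degree $\alpha_x$. By \eqref{eq.boundary} the image of $\Hom^*(L',\Phi L)$ in $r_{x'}\Phi L$ is a non-zero finitely generated $k[x']$-module. It is preserved by $p$, so $p\in k[x']$.

Let $W'=k[x'^{\pm1}]/f$ with $f\neq 0$ homogeneous. Its indecomposable summands are pairwise orthogonal. So $\Phi^{-1}j_{x'}W'=j_xW$ for a module $W$ with the same property, and such a $W$ is cyclic as an ungraded $k[x]$-module. Up to shift
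$$W\cong\Hom^*(L,j_xW)\cong\Hom^*(\Phi L,j_{x'}W')\cong W',$$
so $W'$ is cyclic over $k[p]$. Therefore the degree $n$ of the polynomial $p$ is positive. Now take $f=p^N-c$ with $c\neq p(0)^N$. Then $W'$ has dimension $Nn$, but a cyclic $k[p]$-module killed by $f$ has dimension at most $N$. So $n=1$, and since $p$ is homogeneous we get $\alpha_x=\alpha_{x'}$.
\end{proof}

There is an orientation-preserving diffeomorphism that matches the bases of Lemma \ref{lem.handles} and induces the bijection of Lemma \ref{lem.boundary}. These curves and $w$ generate $\tilde\pi$, so it takes $\eta$ to $\eta'$. For $N>0$ it only remains to show that $\omega=\omega'\in k^*$ when the surfaces are closed.

\subsection{The B-field}

We can assume that $N=2$. The parameter $\omega$ survives because the superpotential on a pair-of-pants can't be rescaled.

\begin{lem}\label{lem.rigid}
Let $\alpha_x=\alpha_y=\alpha_z=0\in\Z_2$. Let $\Psi$ be an autoequivalence of $\cC_v$ that intertwines with autoequivalences of $\cC_x$, $\cC_y$ and $\cC_z$. Then these act on the three variables by scalars $c_x,c_y,c_z$ such that $c_xc_yc_z=1$.
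\end{lem}
\begin{proof}
An autoequivalence of $\cC_x$ preserves the free module of rank one up to shift, and acts on its endomorphisms by $x\mapsto c_xx^{\pm1}$.

First we show that $M=\Psi(\cO/z)$ is a shift of $\cO/z$. Suppose that $K\in\cD_v$ has $r_zK=0$ and $\Hom^*(\cO/z,K)=0$. The two exact triangles show that $z$ acts invertibly on $\Hom^*(\cO/x,K)$, so this group equals $r_zK$, and $K=0$. Hence $\cO/z$ generates the kernel of $r_z$, and $M$ lies in the thick subcategory generated by $\cO/z$. This subcategory is $\Perf S$ for $S=k[x,y]/xy$, since the Koszul algebra of $xy\in k[x,y]$ maps quasi-isomorphically to $\End(\cO/z)$.

Transporting along $\Psi$, we see that $\End^*(M)$ embeds in $k[x^{\pm1}]\times k[y^{\pm1}]$ as the subalgebra generated by one of $(x^{\pm1},0)$ and one of $(0,y^{\pm1})$. But it contains multiplication by $x$ and by $y$. So both exponents are $+1$, and $S\to M^\vee\otimes_SM$ is an isomorphism. Then the restrictions of $M$ to $k[x]$, $k[y]$ and $k$ are invertible, so they are free of rank one and have the same parity. Tensoring $M$ with
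$$0\To S\To k[x]\oplus k[y]\To k\To0$$
shows that $M$ is a shift of $S$.

The same holds for $\cO/x$ and $\cO/y$. All maps between different ones of these objects are odd, so the three shifts agree, and we can assume that $\Psi$ fixes all three objects. Each $\theta$ generates a free module over a polynomial ring, so $\Psi$ multiplies it by a scalar. By \eqref{eq.Ext} the product of these six scalars is $c_xc_yc_z$. In each of the two exact triangles the Massey product of the three maps is $\pm1\in S$, with indeterminacy the ideal $(x,y)$. So the three scalars in each triangle have product 1.
\end{proof}

\begin{prop} If the surfaces are closed then $\omega=\omega'$.\end{prop}
\begin{proof}
Since $N=2$ we can view $\eta$ as a class in $H^1(\Sigma,\Z_2)$. The mapping class group is transitive on non-zero classes. So we can choose a pair-of-pants decomposition whose graph $\Gamma$ has no loops and whose cuffs satisfy $\eta(\sigma_e)=0$. We claim that $\Phi$ respects it.
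\pgap

\noindent\emph{Cuffs.} A simple closed geodesic is determined by its intersection numbers with all the others. So by \eqref{eq.i}, $\Phi$ induces a bijection on simple closed geodesics that preserves intersection numbers and winding numbers. The images $\sigma_e'$ of the cuffs form a pair-of-pants decomposition of $\Sigma'$.

A compact object is killed by $r_e$ if and only if it has no maps to the circles on $\sigma_e$. Also the kernel of $r_e$ in $\cD$ is generated by compact objects, namely the $j_\gamma V$ with $\gamma$ disjoint from $\sigma_e$. Indeed, if an object of the kernel is right orthogonal to these, then by Lemmas \ref{lem.left} and \ref{lem.generate} it vanishes on the surface cut along $\sigma_e$, so it is zero by Theorem \ref{thm.glue}. Hence $\Phi$ matches the kernels of the functors $r_e$.
\pgap

\noindent\emph{Pieces.} The indecomposable proper objects killed by every $r_e$ are those on interior geodesics of the pieces. Let $\cN_v$ be the set of those in $\Sigma_v$. An interior closed geodesic of a pair-of-pants fills it, so two such objects have a non-zero $\Hom^*$ exactly when they lie in the same $\cN_v$. Hence $\Phi$ induces a bijection on pieces.

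A geodesic crosses $\sigma_e$ if and only if its objects have non-zero maps to every circle on $\sigma_e$. The edge $e$ meets $v$ if and only if every closed geodesic crossing $\sigma_e$ also crosses the interior geodesics of $\Sigma_v$. So $\Phi$ induces an isomorphism of graphs. By Lemmas \ref{lem.left} and \ref{lem.generate}, the kernel of $r_v$ consists of the objects that vanish on the three cuffs and are right orthogonal to $\cN_v$. So $\Phi$ matches these kernels too.
\pgap

Identify $\Sigma'$ with $\Sigma$ by an orientation-preserving diffeomorphism realizing the isomorphism of graphs. Both $\eta$ and $\eta'$ vanish on the cuffs, so they come from $H^1(\Gamma,\Z_2)$. The class of a simple curve in $H_1(\Gamma,\Z_2)$ is determined by its intersection numbers with the cuffs. These are preserved by $\Phi$, as is its winding number, so $\eta=\eta'$.

By the proof of Theorem \ref{thm.A} our two categories are now limits of the same diagram, except that one is glued using scalars $\lambda_e$ and the other using scalars $\lambda_e'$, where
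$$\prod_e\lambda_e/\lambda'_e=\omega/\omega'.$$
The cuffs are simple and $\Gamma$ has no loops. So the limit sets of two distinct lifts of a cuff, or of a piece, each lie in a single complementary interval of the other. By \eqref{eq.j} the functors $r_e$ and $r_v$ therefore have fully faithful right adjoints, \emph{i.e.}~they are the quotients by their kernels. Hence $\Phi$ induces compatible autoequivalences of all the categories in the diagram.

By Lemma \ref{lem.rigid} we get a scalar $c_x$ for each half-edge, with product 1 at each vertex. On an edge $e=x\cup y$ the relation $xy=\lambda_e$ must be carried to $xy=\lambda_e'$, so $\lambda_e=c_xc_y\lambda'_e$. Multiplying over all edges gives $\omega=\omega'$.
\end{proof}

This proves Theorem \ref{thm.B} for $N>0$.

\subsection{Numerical invariants}\label{sec.numerical}

To finish we use the classification of line fields \cite[Thm.~1.2.4]{LP}. Two line fields on a surface with boundary lie in the same orbit of the mapping class group if and only if they have the same boundary winding numbers $\alpha_x$ and the following invariants agree.
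\begin{itemize}
\item In genus one, $\widetilde A=\gcd\big(\eta(\gamma_1),\eta(\delta_1),\alpha_x-2\big)$, where $x$ runs over the boundary.
\item In higher genus, whether all winding numbers are even. If they are, and every $\alpha_x$ is 2 modulo 4, also the Arf invariant $\sum_l\big(\tfrac12\eta(\gamma_l)+1\big)\big(\tfrac12\eta(\delta_l)+1\big)\in\Z_2$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.B} for $N=0$]
Choose a positive multiple $N'$ of 4 that exceeds every $2|\alpha_x|$ on both surfaces, and in genus one is divisible by each non-zero value of $\widetilde A$ and exceeds it. Reduce the gradings modulo $N'$. By what we have proved there is a diffeomorphism under which $\eta\equiv\eta'$ modulo $N'$. So the boundary winding numbers are equal, and so are $\gcd(\widetilde A,N')$, the parity and the Arf invariant. Hence all the invariants agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.C}]
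Segal's $\widetilde A$ and classes I--IV are the invariants above, written in terms of the $\alpha_x$ and the $b_c$ \cite[Sec.~5.4--5.5]{Seg}. We identified these with winding numbers in the proof of Theorem \ref{thm.A}, so (1) follows.

For (2) we must count the orbits of line fields modulo $N$ on a closed surface. Delete a disc and lift to an honest line field. Its boundary winding number is $4g-2$, so there are three orbits of lifts: those with an odd winding number, and two even ones distinguished by the Arf invariant. The parity is visible modulo $N$, and so is the Arf invariant if 4 divides $N$. Otherwise we can change the lift by $N$ on any of the basis curves, and the two even orbits merge. By Theorems \ref{thm.A} and \ref{thm.B} each orbit contributes exactly one category for each $\omega\in k^*$.
\end{proof}

\end{document}
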